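\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\wGL[1]{\mathsf{wGL}_{#1}}
\newcommand\GL{\mathsf{GL}}
\newcommand\Grz{\mathsf{Grz}}
\newcommand\K{\mathsf{K}}
\newcommand\Nat{\mathbb{N}}
\newcommand\voc{\mathrm{Voc}}
\newcommand\sub{\mathrm{Sub}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\md{\mathrm{md}}
\newcommand\hg{\mathrm{hg}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cC{\mathcal{C}}
\newcommand\set[1]{\{#1\}}

\title{Depth and Size of Uniform Interpolants\\ for Sacchetti's Logics and their Horn Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

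\begin{document}
\maketitle

\begin{abstract}
Sierra Miranda and Studer proved that Sacchetti's logics $\wGL{n}$ have uniform Lyndon interpolation. We strengthen their theorem in three directions.
First, we let a vocabulary prescribe the depths at which each literal may occur, and we determine exactly which vocabularies admit uniform interpolants. This settles a question they left open.
Second, we construct uniform Lyndon interpolants of single exponential size and linear modal depth, and both bounds are optimal. The same bounds hold for $\GL$ and $\Grz$, where the recorded size bounds were non-elementary.
Third, we prove uniform Lyndon interpolation for the logic of every class of finite $\wGL{n}$-frames that is closed under subframes and products.
\end{abstract}

\section{Introduction}

By Solovay's theorem \cite{solovay}, the modal principles obeyed by the standard provability predicate of Peano Arithmetic form the logic $\GL$. Much of the theory of $\GL$ survives a weakening of L\"ob's axiom. Sacchetti \cite{sacchetti} showed that the logics
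\[
  \wGL{n}=\K\oplus\Box(\Box^n p\to p)\to\Box p \qquad (n\geq 1),
\]
of which $\GL$ is the first, have Craig interpolation and definable fixed points. Kurahashi and Okawa \cite{ko} computed these fixed points by keeping track of the depths of variables modulo $n$.

Uniform interpolation was proved for $\GL$ by Shavrukov \cite{shavrukov} and for Grzegorczyk's logic $\Grz$ by Visser \cite{visser}. Kurahashi \cite{kurahashi} obtained uniform Lyndon interpolation for both. For $\wGL{n}$, Lyndon interpolation is due to Iwata (see the account in \cite{ss}), and uniform Lyndon interpolation to Sierra Miranda and Studer \cite{ss}. Their interpolants are solutions of systems of fixed point equations, and no bound on their size is given. They leave open whether the depths of variables can be made part of the common vocabulary.

The size of uniform interpolants is poorly understood even for $n=1$. The proofs in \cite{visser,kurahashi} bound the modal depth linearly, which bounds the size only by a tower of exponentials. Ten Cate, Kuijer and Wolter \cite{ckw} prove an exponential lower bound, and report that only non-elementary constructions are known for $\GL$ and $\Grz$.

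Our results are the following.
\begin{enumerate}
\item We consider vocabularies that list, for each literal, the depths at which it may occur. Such a vocabulary admits uniform interpolants in $\wGL{n}$ if and only if, whenever it allows a literal at a depth $d\geq1$, it also allows it at depth $d+n$ (Theorem~\ref{thm:main}). This covers the depth interpolation proposed in \cite{ss}, and it controls depth and polarity at once.
\item A formula with $N$ symbols has uniform Lyndon interpolants in $\wGL{n}$ of modal depth $O(nN)$ and with $n^2 2^{O(N)}$ distinct subformulas. They can be computed in exponential time. The depth bound and the exponent are optimal up to constant factors (Propositions~\ref{prop:size} and~\ref{prop:depth}). We also get a single exponential bound for $\Grz$ (Theorem~\ref{thm:grz}).
\item If a class of finite $\wGL{n}$-frames is closed under subframes and products, then its logic has uniform Lyndon interpolation (Theorem~\ref{thm:horn}). The theorem of \cite{ss} is the case of the class of all such frames. As an application, we determine which logics have interpolation in the lattice generated by Sacchetti's logics (Corollary~\ref{cor:lattice}).
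\end{enumerate}

The proofs are semantic and use neither cut elimination nor the fixed point theorem, but they borrow from proof theory. Reading an interpolant off a cyclic proof search is the method of interpolation templates \cite{alm,ss}. Shamkanov \cite{shamkanov} saw that polarities can be preserved by trading the diagonal formula of L\"ob's rule for a loop check. We cut the remaining loops as B\'ilkov\'a \cite{bilkova} does for $\GL$; see also the corrected version in \cite{fggs}. That algorithm is close to our case $n=1$ without polarities and depths, and it may well admit a similar size analysis. For $\wGL{n}$, the point is that a loop can be cut after $n$ steps in which nothing changes, so that no equations have to be solved.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and defines vocabularies with depth. Section~\ref{sec:templates} constructs the interpolant. Section~\ref{sec:interpolation} verifies it and shows that the result is sharp. Section~\ref{sec:horn} treats Horn extensions, and Section~\ref{sec:grz} adapts the construction to $\Grz$.

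\section{Preliminaries}\label{sec:prelim}

\subsection{Sacchetti's logics}

A \emph{literal} is a variable $p$ or a negated variable $\neg p$. Formulas are in negation normal form:
\[
  \phi::=\ell\mid\top\mid\bot\mid\phi\wedge\phi\mid\phi\vee\phi\mid\Box\phi\mid\Diamond\phi ,
\]
where $\ell$ is a literal. Literals count as atomic. Negation is defined by De Morgan duality, and $\to$, $\leftrightarrow$ are abbreviations. Thus the positive and negative occurrences of a variable $p$ are the occurrences of the literals $p$ and $\neg p$. We put $\bigwedge\varnothing=\top$ and $\bigvee\varnothing=\bot$.

Throughout, $n\geq1$ is arbitrary and $[k]$ is the residue of $k$ modulo $n$. The \emph{depth} of an occurrence of a subformula is the number of modalities in whose scope it lies, and $\md(\phi)$ is the largest such depth in $\phi$. As in \cite{ckw}, the \emph{size} $|\phi|$ is the cardinality of the set $\sub(\phi)$ of subformulas. We write $|\phi|_n$ for the number of pairs $(\alpha,[d])$ such that $\alpha$ occurs in $\phi$ at depth $d$. Then $\md(\phi)<|\phi|\leq|\phi|_n\leq n|\phi|$, and $|\phi|_n$ is at most the number of symbols of $\phi$.

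An \emph{$n$-frame} is a finite Kripke frame $(W,R)$ that has no cycles (in particular no loops) and satisfies $R^{n+1}\subseteq R$. An \emph{$n$-model} is a model on an $n$-frame. In an $n$-frame,
\begin{equation}\label{eq:trans}
  R^{j+1}\subseteq R\quad\text{for every multiple $j\geq0$ of $n$.}
\end{equation}
The \emph{height} $\hg(w)$ of a world is the number of edges of a longest path starting at $w$. The following is the only fact about $\wGL{n}$ that we need.

\begin{theorem}[\cite{sacchetti}]\label{thm:complete}
$\wGL{n}\vdash\phi$ if and only if $\phi$ is true at every world of every $n$-model.
\end{theorem}

\subsection{Interpolation and depth}

\begin{definition}
A \emph{vocabulary} is a set $V$ of pairs $(\ell,d)$, where $\ell$ is a literal and $d\in\Nat$. We let $\voc(\phi)$ be the set of pairs $(\ell,d)$ such that $\ell$ occurs in $\phi$ at depth $d$, and we say that $\phi$ is \emph{over $V$} if $\voc(\phi)\subseteq V$. A \emph{uniform interpolant} of $\phi$ over $V$ in a logic $L$ is a formula $\iota$ such that
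\begin{enumerate}
\item $\iota$ is over $V$,
\item $L\vdash\phi\to\iota$, and
\item $L\vdash\iota\to\psi$ for every $\psi$ over $V$ with $L\vdash\phi\to\psi$.
\end{enumerate}
A \emph{Lyndon vocabulary} is one of the form $\Lambda\times\Nat$, for a set $\Lambda$ of literals. The logic $L$ has \emph{uniform Lyndon interpolation} if every formula has a uniform interpolant over every Lyndon vocabulary.
\end{definition}

By \eqref{eq:trans}, a subformula at depth $d\geq1$ also speaks about the worlds at distance $d+n$, $d+2n$, and so on. This suggests the next definition.

\begin{definition}
Write $d\preceq k$ if $d=k=0$, or if $1\leq d\leq k$ and $[d]=[k]$. The \emph{closure} of a vocabulary $V$ is
\[
  \overline V=\set{(\ell,k)\mid(\ell,d)\in V\text{ for some }d\preceq k},
\]
and $V$ is \emph{closed} if $V=\overline V$. A number $t_0$ is a \emph{threshold} of $V$ for $\phi$ if $(\ell,k)\in V\Leftrightarrow(\ell,k+n)\in V$ for all $k\geq t_0$ and all literals $\ell$ of $\phi$.
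\end{definition}

A closed vocabulary has a threshold for every formula, since for $1\leq i\leq n$ the truth value of $(\ell,i+jn)\in V$ is monotone in $j$. Vocabularies that restrict depths only modulo $n$, like the depth specifications of \cite{ss}, are closed and have threshold $0$. This includes all Lyndon vocabularies. We will use the following immediate observation:
\begin{equation}\label{eq:step}
  \text{if } d\preceq i<k \text{ and } [k]=[i+1], \text{ then } d+1\preceq k .
\end{equation}

\section{Interpolation templates}\label{sec:templates}

Fix a formula $\phi$, a closed vocabulary $V$ and a threshold $t_0$ of $V$ for $\phi$. Put $N=|\phi|_n$ and $t=t_0+N$.

\subsection{The template}

Let $\sub_k$ be the set of formulas that occur in $\phi$ at some depth $d\preceq k$. For $k\geq t$ this set depends only on $[k]$, because $t>\md(\phi)$. Let $\Mod$ be the set of pairs $(\mu,[d])$ such that $\mu$ begins with $\Box$ or $\Diamond$ and occurs in $\phi$ at depth $d$. Note that $|\Mod|<N$.

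A set $T$ of formulas is \emph{saturated} if it contains neither $\bot$ nor a pair of complementary literals, contains both conjuncts of each of its conjunctions, and contains a disjunct of each of its disjunctions.

\begin{definition}
A \emph{state} is a tuple $\sigma=(k,H,\delta,r)$ consisting of a \emph{clock} $k<t+n$, a \emph{history} $H\subseteq\Mod$, a \emph{goal} $\delta\in\sub(\phi)\cup\set{*}$ and a \emph{counter} $r<n$. The \emph{initial state} is $\sigma_0=(0,\varnothing,\phi,0)$. A saturated set $T\subseteq\sub_k$ \emph{fits} $\sigma$ if
\begin{enumerate}
\item[(F1)] $\delta\in T$, unless $\delta=*$;
\item[(F2)] $\alpha\in T$ whenever $(\Box\alpha,[k-1])\in H$;
\item[(F3)] $\Diamond\beta\notin T$ whenever $(\Diamond\beta,[k])\in H$.
\end{enumerate}
\end{definition}

Condition (F2) reflects $n$-transitivity. Condition (F3) reflects L\"ob's axiom: along a branch, a diamond need not be witnessed twice at the same residue. It only forbids a formula and does not assert its negation, so it leaves polarities intact.

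\begin{definition}
Let $T$ fit $\sigma=(k,H,\delta,r)$. Put $k'=k+1$ if $k+1<t+n$, and $k'=t$ otherwise. Put $H_T=H\cup\set{(\Box\alpha,[k])\mid\Box\alpha\in T}$. The following edges, labelled by $T$, leave $\sigma$.
\begin{enumerate}
\item For each $\Diamond\beta\in T$ there is a \emph{diamond edge} to $\sigma[T,\beta]=(k',H_T\cup\set{(\Diamond\beta,[k])},\beta,0)$.
\item There is a \emph{box edge} to $\sigma[T]=(k',H_T,*,r')$. It is called \emph{idle} if $k\geq t$, $\delta=*$ and $H_T=H$. We put $r'=(r+1)\bmod n$ if it is idle, and $r'=0$ otherwise.
\end{enumerate}
A \emph{repeat} is an idle edge that leaves a state with counter $n-1$. The \emph{template} is the graph of all states reachable from $\sigma_0$.
\end{definition}

\begin{lemma}\label{lem:paths}
Let $\sigma_0,\dots,\sigma_m$ be a path from the initial state, with $\sigma_m=(k,H,\delta,r)$.
\begin{enumerate}
\item $[k]=[m]$ and $\sub_k=\sub_m$. For each literal $\ell$ of $\phi$, we have $(\ell,k)\in V$ iff $(\ell,m)\in V$.
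\item $\delta\in\sub_k\cup\set{*}$, and $\alpha\in\sub_k$ whenever $(\Box\alpha,[k-1])\in H$.
\item If the last edge is a repeat, then $m>n$, $\sigma_{m-n}=\sigma_m$, and the edge from $\sigma_{m-n-1}$ to $\sigma_{m-n}$ is a box edge.
\item If no edge is a repeat, then $m<t+(n+1)N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of 1. Either $k=m$, or $k,m\geq t$ and $[k]=[m]$.

Proof of 2. If $(\Box\alpha,[k-1])\in H$, then by 1 we have $\Box\alpha\in\sub_i$ for some $i<m$ with $[i+1]=[m]$. So $\alpha\in\sub_m$ by \eqref{eq:step}. If $\delta\neq*$, then either $m=0$ and $\delta=\phi$, or $\Diamond\delta\in\sub_{m-1}$ and \eqref{eq:step} applies again.

Proof of 3. The counter of $\sigma_{m-1}$ is $n-1$. Hence the last $n$ edges are idle, and both $\sigma_{m-n}$ and $\sigma_m$ have counter $0$. Idle edges preserve the history and the goal $*$, and $n$ of them restore the clock. So $\sigma_{m-n}=\sigma_m$. A state with goal $*$ is neither initial nor the target of a diamond edge.

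Proof of 4. Let $s=|\Mod|$. At most $s$ edges of the path enlarge the history, and by (F3) every diamond edge does. After the first $t$ edges, an edge that is not idle either enlarges the history or immediately follows a diamond edge. So at most $t+2s$ edges are not idle. A maximal block of consecutive idle edges has length at most $n-1$, since there is no repeat. The edge following such a block, if any, enlarges the history, so there are at most $s+1$ blocks. Therefore $m\leq t+2s+(s+1)(n-1)<t+(n+1)N$.
\end{proof}

\subsection{The interpolant}

By Lemma~\ref{lem:paths}(3), a shortest path from $\sigma_0$ to a given state contains no repeat. By Lemma~\ref{lem:paths}(4), the template therefore becomes acyclic when the repeats are deleted. This justifies the following recursion.

\begin{definition}
For a state $\sigma$ of the template with clock $k$, let
\begin{equation}\label{eq:kappa}
  \kappa_\sigma=\bigvee_{T\text{ fits }\sigma}\Big(\bigwedge\set{\ell\in T\mid(\ell,k)\in V}\ \wedge\ \Box\kappa_{\sigma[T]}\ \wedge\bigwedge_{\Diamond\beta\in T}\Diamond\kappa_{\sigma[T,\beta]}\Big),
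\end{equation}
where the conjunct $\Box\kappa_{\sigma[T]}$ is omitted if the corresponding box edge is a repeat. We put $\iota=\kappa_{\sigma_0}$.
\end{definition}

\begin{lemma}\label{lem:bounds}
We have $\voc(\iota)\subseteq V\cap\overline{\voc(\phi)}$, $\md(\iota)<t_0+(n+2)N$ and $|\iota|\leq n(t_0+n)2^{O(N)}$.
\end{lemma}
\begin{proof}
A literal $\ell$ at depth $m$ in $\iota$ is contributed by a state at the end of a path of length $m$ from $\sigma_0$. By Lemma~\ref{lem:paths}(1) we get $(\ell,m)\in V$ and $\ell\in\sub_m$, and the latter means $(\ell,m)\in\overline{\voc(\phi)}$. The bound on $\md(\iota)$ is Lemma~\ref{lem:paths}(4). Finally, there are at most $(t+n)2^N(N+1)n$ states, at most $2^N$ sets fit each of them, and each disjunct of \eqref{eq:kappa} adds $O(N)$ subformulas.
\end{proof}

\section{Uniform interpolation with depth}\label{sec:interpolation}

\subsection{Verification}

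We keep the notation of Section~\ref{sec:templates} and check the two remaining properties of a uniform interpolant.

\begin{lemma}\label{lem:first}
$\wGL{n}\vdash\phi\to\iota$.
\end{lemma}
\begin{proof}
Say that a world $w$ of an $n$-model \emph{realizes} a state $\sigma=(k,H,\delta,r)$ of the template if
\begin{enumerate}
\item[(R1)] $w\models\delta$, unless $\delta=*$;
\item[(R2)] $w\models\Box^j\alpha$ whenever $j\geq0$ and $(\Box\alpha,[k+j-1])\in H$;
\item[(R3)] $w\models\Box^j\neg\Diamond\beta$ whenever $j\geq0$ and $(\Diamond\beta,[k+j])\in H$.
\end{enumerate}
Every world satisfying $\phi$ realizes $\sigma_0$. So it suffices to show, by induction along the recursion \eqref{eq:kappa}, that $w\models\kappa_\sigma$ whenever $w$ realizes $\sigma$.

Let $T=\set{\alpha\in\sub_k\mid w\models\alpha}$. This set is saturated. It fits $\sigma$ by Lemma~\ref{lem:paths}(2) and (R1)--(R3) with $j=0$. We show that $w$ satisfies the disjunct for $T$. Its literals are true at $w$ by the choice of $T$.

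Every successor $v$ of $w$ realizes $\sigma[T]$. Indeed, for the pairs in $H$, the conditions for $v$ and $j$ follow from those for $w$ and $j+1$. For a pair $(\Box\alpha,[k])$ with $\Box\alpha\in T$, we need $v\models\Box^j\alpha$ when $n$ divides $j$, and this follows from $w\models\Box\alpha$ and \eqref{eq:trans}. By the induction hypothesis, the conjunct $\Box\kappa_{\sigma[T]}$ is true at $w$ if it is present.

Now let $\Diamond\beta\in T$. Among the successors of $w$ that satisfy $\beta$, choose $v$ of least height. To see that $v$ realizes $\sigma[T,\beta]$, it remains to check (R3) for the pair $(\Diamond\beta,[k])$. If it failed, there would be $u\models\beta$ with $vR^{j+1}u$, where $n$ divides $j+1$. Then $wRu$ by \eqref{eq:trans} and $\hg(u)<\hg(v)$, contrary to the choice of $v$. Hence $w\models\Diamond\kappa_{\sigma[T,\beta]}$.
\end{proof}

\begin{lemma}\label{lem:second}
If $\psi$ is over $V$ and $\wGL{n}\vdash\phi\to\psi$, then $\wGL{n}\vdash\iota\to\psi$.
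\end{lemma}
\begin{proof}
Let $\cM$ be an $n$-model with relation $R$, and let $\cM,w\models\iota$. We build a model $\cN$ of $\phi$, and then transfer $\psi$ from $\cN$ to $\cM$.

\emph{The tree.} We construct a tree whose nodes $x$ carry a world $w_x$ of $\cM$ and a state $\sigma_x$ such that $w_x\models\kappa_{\sigma_x}$. The root carries $w$ and $\sigma_0$. Given $x$, choose a set $T_x$ that fits $\sigma_x$ and whose disjunct in \eqref{eq:kappa} is true at $w_x$. We check below that
\begin{equation}\label{eq:inv}
  w_x\models\Box\kappa_{\sigma_x[T_x]} .
\end{equation}
Granting this, for every successor $v$ of $w_x$ we give $x$ a \emph{box child} carrying $v$ and $\sigma_x[T_x]$. For every $\Diamond\beta\in T_x$ we also give $x$ a \emph{diamond child}, carrying the state $\sigma_x[T_x,\beta]$ and a successor of $w_x$ that satisfies $\kappa_{\sigma_x[T_x,\beta]}$. The states along a branch form a path in the template. The worlds along a branch form a path in $\cM$, so the tree is finite.

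We prove \eqref{eq:inv}, assuming it for the ancestors of $x$. If the box edge for $T_x$ is not a repeat, then \eqref{eq:inv} is a conjunct of the chosen disjunct. Otherwise, apply Lemma~\ref{lem:paths}(3) to the path leading to $\sigma_x$, extended by this edge. It shows that $x$ has an ancestor $y$ at distance $n$, and that $\sigma_y[T_y]=\sigma_x[T_x]$. So $w_y\models\Box\kappa_{\sigma_x[T_x]}$. Since $w_yR^nw_x$, every successor of $w_x$ is a successor of $w_y$, and \eqref{eq:inv} follows.

\emph{The model.} The worlds of $\cN$ are the nodes of the tree. Put $xR'y$ if $y$ is a descendant of $x$ at distance $j+1$, for some multiple $j\geq0$ of $n$. This is an $n$-frame, and $xR'y$ implies $w_xRw_y$ by \eqref{eq:trans}. Make $p$ true at $x$ if $p\in T_x$, and false if $\neg p\in T_x$. In the remaining case, give $p$ the value that it has at $w_x$.

We claim that $\cN,x\models\alpha$ for all $\alpha\in T_x$, and argue by induction on $\alpha$. The propositional cases hold by saturation. A formula $\Diamond\beta\in T_x$ is witnessed by its diamond child, by (F1). Let $\Box\alpha\in T_x$ and $xR'y$, and let $i$ and $k$ be the clocks of $\sigma_x$ and $\sigma_y$. Then $(\Box\alpha,[i])$ is in the history of $\sigma_y$, and $[i]=[k-1]$. So $\alpha\in T_y$ by (F2). This proves the claim. In particular, the root of $\cN$ satisfies $\phi$, and hence $\psi$.

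\emph{The transfer.} Let $\gamma$ occur in $\psi$ at depth $d$, and let $x$ be a node at distance $m$ from the root, where $d\preceq m$. We show by induction on $\gamma$ that
\[
  \cN,x\models\gamma\quad\text{implies}\quad\cM,w_x\models\gamma .
\]
Let $\gamma$ be a literal $\ell$ true at $x$. As $V$ is closed, $(\ell,m)\in V$. If $\ell\in T_x$, then $\ell$ is a conjunct of the disjunct chosen at $x$, by Lemma~\ref{lem:paths}(1), so it is true at $w_x$. Otherwise neither $\ell$ nor its complement is in $T_x$, and $x$ and $w_x$ agree on $\ell$. The cases of $\top$, $\bot$, $\wedge$ and $\vee$ are trivial. In the modal cases, \eqref{eq:step} makes the induction hypothesis available at every $y$ with $xR'y$. For $\Diamond$ we then use that $xR'y$ implies $w_xRw_y$. For $\Box$ we use that every successor of $w_x$ is $w_y$ for a child $y$ of $x$.

Taking $\gamma=\psi$ and the root for $x$, we obtain $\cM,w\models\psi$.
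\end{proof}

\subsection{The characterization}

We next show that no other vocabulary admits uniform interpolants.

\begin{lemma}\label{lem:necessary}
Let $V$ be a vocabulary with $(\ell,d)\in V$ and $(\ell,e)\notin V$, where $d\preceq e$. Then $\Box^e\ell$ has no uniform interpolant over $V$ in $\wGL{n}$.
\end{lemma}
\begin{proof}
Suppose that $\iota$ is one, and let $m\geq\max(e,\md(\iota))$. Let $\mathcal A$ be the model on $(\set{0,\dots,m},<)$ in which $\ell$ is true exactly at the worlds $i\geq e$. Let $\mathcal B$ be the model on $(\set{0,\dots,m+1},<)$ in which $\ell$ is true exactly at the worlds $i>e$. All other variables are false. Both are $n$-models, and $\mathcal A,i$ and $\mathcal B,i+1$ satisfy the same formulas.

We claim that if $\gamma$ occurs in $\iota$ at depth $k$, then $\mathcal A,k\models\gamma$ implies $\mathcal B,k\models\gamma$. For a literal, this could fail only if $\gamma=\ell$ and $k=e$, which is excluded since $\iota$ is over $V$. If $j>k$ witnesses a diamond in $\mathcal A$, then $j+1$ witnesses it in $\mathcal B$. Finally, let $\mathcal A,k\models\Box\gamma'$ and let $j>k$ be a world of $\mathcal B$. If $j=k+1$ we use the induction hypothesis, and otherwise we use $\mathcal A,j-1\models\gamma'$. The claim follows. Since $\mathcal A,0\models\Box^e\ell$, we get $\mathcal B,0\models\iota$.

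Let $h=m+1-e$ and $\chi=\Diamond^h\top\wedge\Box^{h+1}\bot$. In $\mathcal B$, the formula $\chi$ is true only at $e$. Hence
\[
  \psi=\Diamond^e\chi\to\Diamond^d(\chi\wedge\ell)
\]
is false at $\mathcal B,0$. But $\psi$ is over $V$, and $\wGL{n}\vdash\Box^e\ell\to\psi$, because $R^e\subseteq R^d$ in every $n$-frame. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $V$ be a vocabulary. Every formula has a uniform interpolant over $V$ in $\wGL{n}$ if and only if $V$ is closed. If $V$ is closed and $t_0$ is a threshold of $V$ for $\phi$, then $\phi$ has a uniform interpolant $\iota$ over $V$ with
\[
  \voc(\iota)\subseteq V\cap\overline{\voc(\phi)},\qquad
  \md(\iota)<t_0+(n+2)|\phi|_n,\qquad
  |\iota|\leq n(t_0+n)\,2^{O(|\phi|_n)} .
\]
The implied constant is absolute. With shared subformulas, $\iota$ can be computed in time polynomial in the last bound.
\end{theorem}
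\begin{proof}
Combine Lemmas~\ref{lem:bounds}, \ref{lem:first}, \ref{lem:second} and~\ref{lem:necessary}. To compute $\iota$, generate the template and apply \eqref{eq:kappa} once for each state. The input consists of $\phi$, $n$, $t_0$ and the pairs $(\ell,k)\in V$ with $\ell$ in $\phi$ and $k<t_0+n$.
\end{proof}

For Lyndon vocabularies we can take $t_0=0$. In particular, $\GL$ has uniform Lyndon interpolants of size $2^{O(|\phi|)}$. Sharing is not essential for a single exponential bound. For $t_0=0$, the recursion \eqref{eq:kappa} has branching $2^{O(N)}$ and depth $O(nN)$, so $\iota$ has $2^{O(nN^2)}$ symbols when written out in full.

Taking $V=\overline{\voc(\psi)}$ gives a depth-sensitive form of Lyndon's theorem.

\begin{corollary}
If $\wGL{n}\vdash\phi\to\psi$, then there is a formula $\iota$ over $\overline{\voc(\phi)}\cap\overline{\voc(\psi)}$ such that $\wGL{n}\vdash\phi\to\iota$ and $\wGL{n}\vdash\iota\to\psi$.
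\end{corollary}

\subsection{Lower bounds}

Exponential lower bounds on size are proved in \cite{ckw}, where they are stated for formulas of polynomial size. To match the exponent of Theorem~\ref{thm:main}, we record a version with formulas of linear length. The proof is the standard counting argument for set disjointness.

\begin{proposition}\label{prop:size}
There are formulas $\phi_k$ with $O(k)$ symbols and a Lyndon vocabulary $V$ such that every uniform interpolant of $\phi_k$ over $V$, in $\wGL{n}$ or in $\Grz$, has size at least $2^k$.
\end{proposition}
\begin{proof}
Let $\varepsilon=\bigwedge_{i<k}(p_i\leftrightarrow q_i)$ and
\[
  \phi_k=\bigwedge_{i<k}(\Box q_i\vee\Box\neg q_i)\wedge\Diamond(r\wedge\varepsilon)\wedge\Diamond(\neg r\wedge\varepsilon).
\]
Let $V$ allow both literals of $r$ and of each $p_i$. Let $A$ be the set of the $2^k$ valuations of $p_0,\dots,p_{k-1}$, viewed as conjunctions of literals. For $X,Y\subseteq A$, the model $\cM_{X,Y}$ has a root at which all variables are false, a leaf satisfying $r\wedge a$ for each $a\in X$, and a leaf satisfying $\neg r\wedge a$ for each $a\in Y$. The root sees all leaves. For $\Grz$ we make all worlds reflexive.

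An interpolant $\iota$ is true at the root iff $X\cap Y\neq\varnothing$. Indeed, if $a\in X\cap Y$, then giving the $q_i$ the values prescribed by $a$ everywhere makes $\phi_k$ true and does not affect $\iota$. Conversely $\phi_k$, and hence $\iota$, implies $\bigvee_{a\in A}(\Diamond(r\wedge a)\wedge\Diamond(\neg r\wedge a))$.

Given $X$, record one bit for each subformula $\Box\gamma$ of $\iota$, saying whether $\gamma$ holds at all leaves coming from $X$. Record one bit for each subformula $\Diamond\gamma$, saying whether $\gamma$ holds at some such leaf. These bits and $Y$ determine the value of $\iota$ at the root. Distinct sets $X$ are separated by a singleton $Y$, so they have distinct records. Hence $2^{|\iota|}\geq2^{2^k}$.
\end{proof}

The product $n|\phi|_n$ in the bound on modal depth is also unavoidable.

\begin{proposition}\label{prop:depth}
There are formulas $\theta_k$, independent of $n$ and with $O(k)$ symbols, such that every uniform interpolant of $\theta_k$ over $\set{p,\neg p}\times\Nat$ in $\wGL{n}$ has modal depth greater than $nk/2$.
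\end{proposition}
\begin{proof}
Let $\ell_i$ be $p$ for even $i$ and $\neg p$ for odd $i$. Put
\[
  \theta_k=\Box\Big(\Box q_k\wedge\bigwedge_{i<k}(\ell_i\wedge\Box q_{i+1}\to\Box q_i)\wedge(\Box q_0\to p)\Big),
\]
and let $\psi_0=\Box^np$ and $\psi_{i+1}=\Box^n(\ell_i\to\psi_i)$. Suppose that $w\models\theta_k$ in an $n$-model. If $wRxR^ny$ and $x\models\Box q_i$, then $wRy$ and $y\models\Box q_i$. By induction on $i$, every successor of $w$ therefore satisfies $\Box q_i\to\psi_i$. Thus $\wGL{n}\vdash\theta_k\to\Box\psi_k$.

Consider the $n$-frame on $\set{0,\dots,(k+3)n}$ where $aRb$ iff $a-b-1$ is a non-negative multiple of $n$. Write $x_j=jn+n-1$. Make $p$ true exactly at the $x_j$ with $j$ even, and $q_i$ exactly at the worlds less than $x_i$. Then $x_j\models\ell_j$, and $x_j\models\Box q_i$ iff $j\leq i$. The successors of $(k+1)n$ are $x_0,\dots,x_k$, so $\theta_k$ is true at $(k+1)n$. Since $x_{j+1}R^nx_j$, induction on $i$ shows that $\psi_i$ is false at $x_{i+2}$. So $\Box\psi_k$ is false at $(k+3)n$. An interpolant must therefore distinguish $(k+1)n$ from $(k+3)n$.

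Put $\pi(a)=n\lfloor a/(2n)\rfloor+(a\bmod n)$. We claim that if $a\leq b$ agree on $p$, $[a]=[b]$ and $\pi(a)\geq D$, then $a$ and $b$ agree on all formulas in $p$ of modal depth at most $D$. This suffices, as $\pi((k+1)n)\geq nk/2$.

We use induction on $D$, the case $D=0$ being trivial. Let $D\geq1$. The successors of $a$ are exactly the successors of $b$ that are less than $a$. So we only have to match each successor $b'\geq a$ of $b$ with a successor $a'$ of $a$. If $n$ does not divide $a$, take $a'=a-1$; then $p$ is false at both $a'$ and $b'$. If $n$ divides $a$, then $a\geq2n$, and we take for $a'$ whichever of $a-1$ and $a-1-n$ agrees with $b'$ on $p$. In both cases $[a']=[b']$ and $\pi(a')\geq\pi(a)-1$, so the induction hypothesis applies.
\end{proof}

\section{Horn extensions}\label{sec:horn}

A \emph{Horn class} is a non-empty class of $n$-frames closed under isomorphic copies, induced subframes and binary direct products. The typical example is the class of $n$-frames that satisfy a given set of universal Horn sentences. For instance, one may require transitivity only at worlds that have a predecessor.

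Marx \cite{marx} derived Craig interpolation for canonical logics from closure conditions of this kind. They do not give uniform interpolation in general: the finite transitive frames satisfy them, but $\mathsf{K4}$ lacks uniform interpolation \cite{bilkova07}. We show that they suffice for $n$-frames. The proof is a reduction to $\wGL{n}$ in the spirit of Kracht's reduction functions \cite{kracht}. It uses Horn closures of trees, which are a familiar tool in the study of decidability \cite{mo}.

\subsection{Shortcuts}

In this subsection and the next, $\cC$ is a Horn class whose frames contain arbitrarily long paths.

\begin{definition}
Let $u,v$ be non-empty words over $\Nat$, let $i$ be the length of $u$, and let $uv=a_1\cdots a_m$. The pair $(u,v)$ is a \emph{shortcut} if, in every frame of $\cC$, every path $z_1R\cdots Rz_m$ with $\hg(z_j)\geq a_j$ for all $j$ satisfies $z_iRz_m$.
\end{definition}

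Given a second pair $(u',v')$, with $u'$ of length $i'$ and $u'v'=a'_1\cdots a'_{m'}$, write $(u,v)\sqsubseteq(u',v')$ if there is a strictly increasing map $e\colon\set{1,\dots,m}\to\set{1,\dots,m'}$ such that
\[
  e(i)=i',\qquad e(m)=m',\qquad [e(j)]=[j]\ \text{ and }\ a_j\leq a'_{e(j)}\ \text{ for all } j .
\]
The shortcuts are upward closed under $\sqsubseteq$. Indeed, by \eqref{eq:trans}, the points of a path at positions $e(1),\dots,e(m)$ again form a path.

Higman's lemma \cite{higman} states that the finite words over a well-quasi-order are well-quasi-ordered by embedding. Tag each letter with the residue of its position, and with whether it ends $u$, ends $v$ or neither. The lemma then shows that $\sqsubseteq$ is a well-quasi-order. So the shortcuts are the upward closure of a finite set $B$.

Let $b$ bound all letters that occur in $B$, and put $\Sigma=\set{0,\dots,b}$. We obtain two facts.
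\begin{enumerate}
\item[(S1)] A shortcut remains a shortcut when each letter $a$ is replaced by $\min(a,b)$.
\item[(S2)] The language $\set{u\#v\mid u,v\in\Sigma^+\text{ and $(u,v)$ is a shortcut}}$ is regular.
\end{enumerate}
For (S1), the truncated pair still lies above the same member of $B$. For (S2), a nondeterministic automaton can guess a member of $B$ and the map $e$ while it counts positions modulo $n$.

The \emph{word} of a path $z_1R\cdots Rz_m$ in an $n$-frame is the sequence of the numbers $\min(\hg(z_j),b)$.

\begin{lemma}\label{lem:closure}
Let $w$ be a world of an $n$-frame, and let $X$ be the tree of all paths starting at $w$. There is a relation $S$ on $X$, containing the child relation, such that $(X,S)\in\cC$ and the following holds. If $xSy$, then $y$ properly extends $x$, and the words of $x$ and $y$ have the form $u$ and $uv$ for a shortcut $(u,v)$.
\end{lemma}
\begin{proof}
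By a \emph{homomorphism} we mean a map $f$ from $X$ to a frame of $\cC$ such that $f(x)Rf(y)$ whenever $y$ is a child of $x$. Put $xSy$ if $f(x)Rf(y)$ for all homomorphisms $f$.

Let $m$ be a multiple of $n$ greater than $\hg(w)$, and take a path $z_0R\cdots Rz_{2m}$ in a frame of $\cC$. For $x\in X$ define $f_x$ as follows. A node at distance $j$ from the root is sent to $z_{j+m}$ if it equals or extends $x$, and to $z_j$ otherwise. By \eqref{eq:trans}, $f_x$ is a homomorphism. Since $R$ is acyclic, $f_x(y)\neq f_x(x)$ for $y\neq x$, and $f_x(x)Rf_x(y)$ is possible only if $y$ properly extends $x$. In particular, $xSy$ implies that $y$ properly extends $x$.

Take all the maps $f_x$ and, for each pair outside $S$, a homomorphism witnessing this. These finitely many maps embed $(X,S)$ as an induced subframe into a product of frames of $\cC$. So $(X,S)\in\cC$.

Now let $xSy$, where $y=(w_1,\dots,w_l)$ and $x=(w_1,\dots,w_i)$. Consider any path $c_1R\cdots Rc_l$ in a frame of $\cC$ with $\hg(c_j)\geq\hg(w_j)$ for all $j$. For each $j$, fix a path of length $\hg(w_j)$ starting at $c_j$. Given a node of $X$, let $(w_1,\dots,w_j)$ be its longest common prefix with $y$, and suppose that it has $d$ further entries. Then $d\leq\hg(w_j)$, and we send the node to the point reached after $d$ steps on the path fixed for $c_j$. This defines a homomorphism, so $c_iRc_l$. Hence $(\hg(w_1)\cdots\hg(w_i),\ \hg(w_{i+1})\cdots\hg(w_l))$ is a shortcut, and (S1) finishes the proof.
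\end{proof}

\subsection{Translating formulas}

Fix a complete deterministic automaton for the language in (S2). Let $Q$ be its set of states, $q_I$ its initial state and $F$ its set of accepting states. We write $qu$ for the state reached from $q$ by reading $u$.

Put $\eta_a=\Diamond^a\top\wedge\Box^{a+1}\bot$ for $a<b$, and $\eta_b=\Diamond^b\top$. Then $z\models\eta_a$ iff $\min(\hg(z),b)=a$. For $v=a_1\cdots a_j\in\Sigma^+$, let
\[
  \Box_v\alpha=\Box(\eta_{a_1}\to\Box(\eta_{a_2}\to\cdots\Box(\eta_{a_j}\to\alpha)\cdots)).
\]

\begin{definition}
For $q\in Q$, the translation $\alpha\mapsto\alpha^q$ fixes literals and constants, commutes with $\wedge$ and $\vee$, and satisfies
\begin{align*}
  (\Diamond\alpha)^q&=\bigvee_{a\in\Sigma}\Diamond(\eta_a\wedge\alpha^{qa}),\\
  (\Box\alpha)^q&=\bigwedge\set{\Box_v\,\alpha^{qv}\mid v\in\Sigma^+\text{ has length at most $n|Q|^2$ and } q\#v\in F}.
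\end{align*}
We put $\alpha^+=\bigvee_{a\in\Sigma}(\eta_a\wedge\alpha^{q_Ia})$.
\end{definition}

Every literal of $\alpha^+$ occurs in $\alpha$. We have $|\alpha^+|=O(|\alpha|)$, with a constant depending on $\cC$. Since each world satisfies exactly one $\eta_a$, the formulas $(\alpha\wedge\beta)^+$ and $\alpha^+\wedge\beta^+$ are equivalent.

\begin{lemma}\label{lem:translation}
Let $\chi$ be a formula.
\begin{enumerate}
\item $\chi\leftrightarrow\chi^+$ is valid on $\cC$.
\item If $\chi^+$ is satisfiable in an $n$-model, then $\chi$ is satisfiable on a frame of $\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of 1. Work in a model on a frame of $\cC$. We show by induction on $\alpha$ that if a path with word $u$ ends at $z$, then $z\models\alpha\leftrightarrow\alpha^{q_Iu}$. Only the case of $\Box\alpha$ needs an argument. By the induction hypothesis, $(\Box\alpha)^{q_Iu}$ says that $\alpha$ holds at the end of every continuation of the path whose word $v$ has length at most $n|Q|^2$ and makes $(u,v)$ a shortcut. Each such endpoint is a successor of $z$, by the definition of a shortcut. Each successor of $z$ is such an endpoint, since $(u,a)$ is a shortcut for every letter $a$. The statement follows by considering paths with one point.

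Proof of 2. Let $\cM,w\models\chi^+$, and take $(X,S)$ from Lemma~\ref{lem:closure}. For $x\in X$, let $w_x$ be its last world and $u_x$ its word, and put $q_x=q_Iu_x$. Give $x$ the valuation of $w_x$. It suffices to show by induction on $\alpha$ that $w_x\models\alpha^{q_x}$ implies $x\models\alpha$. The propositional cases are clear, and diamonds are witnessed by children.

Let $w_x\models(\Box\alpha)^{q_x}$ and $xSy$. By Lemma~\ref{lem:closure}, there is a path $w_x=z_0Rz_1R\cdots Rz_j=w_y$ in $\cM$, with $j\geq1$, such that the word $v$ of $z_1,\dots,z_j$ satisfies $q_x\#v\in F$ and $q_xv=q_y$. Take a shortest such path, and let $v_i$ be the prefix of $v$ of length $i$. If $j>n|Q|^2$, then there are $0\leq i<i'<j$ with
\[
  [i]=[i'],\qquad q_x\#v_i=q_x\#v_{i'},\qquad q_xv_i=q_xv_{i'} .
\]
By \eqref{eq:trans} we have $z_iRz_{i'+1}$, so deleting $z_{i+1},\dots,z_{i'}$ would give a shorter such path. Hence $j\leq n|Q|^2$, and $\Box_v\alpha^{q_y}$ is a conjunct of $(\Box\alpha)^{q_x}$. Thus $w_y\models\alpha^{q_y}$, and so $y\models\alpha$.
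\end{proof}

\subsection{Interpolation}

\begin{theorem}\label{thm:horn}
The logic $L$ of any Horn class $\cC$ has uniform Lyndon interpolation. If the frames of $\cC$ contain arbitrarily long paths, then the interpolants of $\phi$ can be chosen of size $2^{O(|\phi|)}$ and modal depth $O(|\phi|)$, with constants depending only on $n$ and $\cC$.
\end{theorem}
\begin{proof}
Note that $\wGL{n}\subseteq L$. Fix $\phi$ and a Lyndon vocabulary $V=\Lambda\times\Nat$.

\emph{Unbounded paths.} Let $\iota$ be the uniform interpolant of $\phi^+$ over $V$ in $\wGL{n}$ given by Theorem~\ref{thm:main}. It satisfies the stated bounds, and $L\vdash\phi\to\iota$ by Lemma~\ref{lem:translation}(1). Let $\psi$ be over $V$ with $L\vdash\phi\to\psi$. By Lemma~\ref{lem:translation}(2), no $n$-model satisfies $(\phi\wedge\neg\psi)^+$. So $\wGL{n}\vdash\phi^+\to\neg((\neg\psi)^+)$. The consequent is over $V$, so it follows from $\iota$. It is also $L$-equivalent to $\psi$. Hence $L\vdash\iota\to\psi$.

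\emph{Bounded paths.} Here the product argument of \cite{marx} suffices. Call a formula \emph{small} if it is over $V$ and all its variables occur in $\phi$. Since $L\vdash\Box^h\bot$ for some $h$, there are only finitely many small formulas up to $L$-equivalence. Let $\iota$ be the conjunction of the small $L$-consequences of $\phi$. Let $\psi$ be over $V$ with $L\vdash\phi\to\psi$, and let $\cM,w\models\iota$, where $\cM$ is based on a frame of $\cC$.

The disjunction of the small formulas false at $w$ is not an $L$-consequence of $\phi$. So it is false at some $\cM',w'$ that satisfies $\phi$, with $\cM'$ based on a frame of $\cC$. Let $Z$ be the set of pairs $(x',x)$ such that every small formula true at $x'$ in $\cM'$ is true at $x$ in $\cM$. Then $(w',w)\in Z$.

Let $(x',x)\in Z$. Given a successor $y'$ of $x'$, let $\gamma$ be the conjunction of the small formulas true at $y'$. Then $x\models\Diamond\gamma$, so $(y',y)\in Z$ for some successor $y$ of $x$. Given a successor $y$ of $x$, let $\gamma$ be the disjunction of the small formulas false at $y$. Then $x'\not\models\Box\gamma$, so $(y',y)\in Z$ for some successor $y'$ of $x'$. Thus $Z$, as a subframe of the product, belongs to $\cC$, and both projections are bounded morphisms of frames.

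At $(x',x)$, evaluate the variables of $\phi$ as at $x'$, and all other variables as at $x$. Then $(w',w)$ satisfies $\phi$, and hence $\psi$. Every literal of $\Lambda$ that is true at $(x',x)$ is true at $x$. By induction, the same holds for every formula over $V$. So $\cM,w\models\psi$.
\end{proof}

We apply this to the sublattice of the lattice of normal modal logics generated by $\wGL{1},\wGL{2},\dots$. The negative part is the usual argument from Halld\'en incompleteness (cf.\ \cite{cz}).

\begin{corollary}\label{cor:lattice}
For a logic $L$ in the lattice generated by Sacchetti's logics, the following are equivalent.
\begin{enumerate}
\item $L$ is a join $\wGL{n_1}\oplus\dots\oplus\wGL{n_j}$.
\item $L$ has uniform Lyndon interpolation.
\item $L$ has Craig interpolation.
\end{enumerate}
\end{corollary}
\begin{proof}
For a submonoid $M\neq\set0$ of $(\Nat,+)$, let $L_M$ be the logic of the finite acyclic frames with $R^{m+1}\subseteq R$ for all $m\in M$. These frames form a Horn class of $n$-frames, for any positive $n\in M$. Write $\tau_m(p)$ for $\Box p\to\Box^{m+1}p$.

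We first show that the join $J$ in 1 equals $L_M$, where $M$ is generated by $n_1,\dots,n_j$. Clearly $J\subseteq L_M$, and $J\vdash\tau_m(p)$ for $m\in M$. Put $n=n_1$, and let $A$ consist of the least element of $M$ in each residue class that meets $M$. Let $\chi'$ arise from $\chi$ by reading $\Box\alpha$ as $\bigwedge_{m\in A}\Box^{m+1}\alpha$, and $\Diamond$ dually. Since $0\in A$, we have $J\vdash\chi\leftrightarrow\chi'$. If $\chi$ is $J$-consistent, then $\chi'$ is therefore satisfied in an $n$-model. Replace its relation $R$ by $\bigcup_{m\in A}R^{m+1}=\bigcup_{m\in M}R^{m+1}$. This gives a model of $\chi$ on one of the frames defining $L_M$. So $J=L_M$, and 1 implies 2 by Theorem~\ref{thm:horn}.

To see that 2 implies 3, let $L\vdash\phi\to\psi$. Take the uniform interpolant of $\phi$ over the literals of $\psi$, and substitute $\bot$ for its variables that do not occur in $\phi$.

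Finally, suppose that 1 fails. The lattice of normal modal logics is distributive \cite{cz}. Hence $L=L_{M_0}\cap\dots\cap L_{M_r}$, with $r\geq1$ and the $M_i$ pairwise incomparable under inclusion. Choose $m_0\in M_0\setminus M_1$, and $m_i\in M_i\setminus M_0$ for $i\geq1$. Then
\[
  L\vdash\neg\tau_{m_0}(p)\to\bigvee_{i\geq1}\tau_{m_i}(q).
\]
Let $h$ exceed all $m_i$, and consider the strictly decreasing sequences in $\Nat$ that start with $h$. For $i\in\set{0,1}$, let $X_i$ be the frame on these sequences in which $x$ sees its extensions by $m+1$ entries, for $m\in M_i$. It validates $L$. Taking last entries is a bounded morphism from $X_i$ onto $(\set{0,\dots,h},>)$. So the roots of $X_0$ and $X_1$ satisfy the same variable-free formulas. Make $p$ and $q$ true exactly at the successors of the root. Then the antecedent above is true at the root of $X_1$, and the consequent is false at the root of $X_0$. Hence the implication has no Craig interpolant.
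\end{proof}

\section{Grzegorczyk's logic}\label{sec:grz}

Recall that $\Grz$ is the logic of the finite partial orders \cite{cz}. Here no clock or counter is needed. The main change is that a diamond which has already been used is not forbidden, but has to be witnessed by the current world.

\begin{theorem}\label{thm:grz}
In $\Grz$, every formula $\phi$ has a uniform interpolant of size $2^{O(|\phi|)}$ and modal depth less than $2|\phi|$ over every Lyndon vocabulary $\Lambda\times\Nat$.
\end{theorem}
\begin{proof}
A state is now a pair $\sigma=(H,\delta)$, where $H$ is a set of subformulas of $\phi$ beginning with a modality and $\delta\in\sub(\phi)\cup\set*$. A saturated set $T\subseteq\sub(\phi)$ fits $\sigma$ if
\begin{itemize}
\item $\delta\in T\cup\set*$ and every $\Box$-formula of $H$ is in $T$, and
\item $\alpha\in T$ whenever $\Box\alpha\in T$ or $\Diamond\alpha\in T\cap H$.
\end{itemize}
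Let $H_T$ be $H$ together with the $\Box$-formulas of $T$. Put $\sigma[T]=(H_T,*)$, $\sigma[T,\beta]=(H_T\cup\set{\Diamond\beta},\beta)$ and
\[
  \kappa_\sigma=\bigvee_{T\text{ fits }\sigma}\Big(\bigwedge(T\cap\Lambda)\wedge\Box\kappa_{\sigma[T]}\wedge\bigwedge_{\Diamond\beta\in T\setminus H}\Diamond\kappa_{\sigma[T,\beta]}\Big),
\]
where $\Box\kappa_{\sigma[T]}$ is omitted if $\sigma[T]=\sigma$. Give a state the rank $2|H|+1$ if $\delta=*$, and $2|H|$ otherwise. Ranks are less than $2|\phi|$, and each recursive call increases the rank. So $\iota=\kappa_{(\varnothing,\phi)}$ is well defined and has the stated modal depth. It is over $\Lambda\times\Nat$, and its size is bounded as in Lemma~\ref{lem:bounds}.

\emph{$\phi$ implies $\iota$.} In a model on a finite partial order, say that $w$ realizes $(H,\delta)$ if it satisfies $\delta$ (unless $\delta=*$), all $\Box$-formulas of $H$, and $\Box(\Diamond\beta\to\beta)$ for all $\Diamond\beta\in H$. Let $w$ realize $\sigma$. Then the set $T$ of subformulas of $\phi$ true at $w$ fits $\sigma$, and every $v\geq w$ realizes $\sigma[T]$. For $\Diamond\beta\in T\setminus H$, a maximal $v\geq w$ satisfying $\beta$ realizes $\sigma[T,\beta]$. By downward induction on the rank, $w\models\kappa_\sigma$.

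\emph{Uniformity.} Let $\psi$ be over $\Lambda\times\Nat$ with $\Grz\vdash\phi\to\psi$, and let $w\models\iota$. Build a tree as in Lemma~\ref{lem:second}, with two changes. A node $x$ gets box children only for the worlds $v>w_x$. It gets diamond children only for the $\Diamond\beta\in T_x$ outside its history, and these carry worlds $v\geq w_x$. Property \eqref{eq:inv} still holds. Indeed, if the conjunct was omitted, then $\sigma_x=\sigma_x[T_x]$ has goal $*$. So $x$ is a box child, and \eqref{eq:inv} passes from its parent to $x$ by transitivity. Along a branch neither the world nor the history decreases, and each step increases one of them. So the tree is finite.

Order the tree by the reflexive descendant relation, and define the valuation as before. By induction on formulas, each $x$ satisfies all of $T_x$. If $\Box\alpha\in T_x$, then $\Box\alpha$, and hence $\alpha$, lies in $T_y$ for all $y\geq x$. If $\Diamond\beta\in T_x$, then $\beta$ lies in $T_x$ or in $T_y$ for a diamond child $y$. So the root satisfies $\phi$, and hence $\psi$. Finally, $x\mapsto w_x$ is a bounded morphism of frames, and every literal of $\Lambda$ true at $x$ is true at $w_x$. Therefore $w\models\psi$.
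\end{proof}

By Proposition~\ref{prop:size}, this size bound is optimal up to the constant in the exponent.

\section*{Conclusion and future work}

We determined the restrictions on depth and polarity under which $\wGL{n}$ has uniform interpolants, and we found the order of growth of their size and modal depth. Uniform Lyndon interpolation was then extended to the logics of all Horn classes of $n$-frames.

Two questions remain. If subformulas are not shared, there is a gap between the lower bound $2^{\Omega(N)}$ and the upper bound $2^{O(nN^2)}$ on the length of interpolants. Also, Dvorkin \cite{dvorkin} proved the finite model property for pretransitive analogues of $\GL$ whose frame conditions need not be Horn. Our method does not decide which of them have uniform interpolation.

\end{document}
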